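# A SHORT PROOF OF BOUNDED HEIGHT FOR HYPERBOLIC DEHN FILLINGS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Jeon proved that the hyperbolic Dehn fillings of a cusped 3-manifold have uniformly bounded height, first under a hypothesis on the deformation variety and later in general. Both proofs adapt Habegger's proof of the Bounded Height Conjecture. We give a short proof of the general statement which uses nothing from Habegger's work as input. Apart from standard facts on hyperbolic 3-manifolds, it needs only Parseval's identity, the growth of a Hilbert function, and the product formula.

## 1. Introduction

All hyperbolic 3-manifolds in this paper are orientable, complete and of finite volume. We are concerned with the following question.

**Question 1.** Does a bound on both the volume and the trace field degree leave only finitely many hyperbolic 3-manifolds?

The theorem of Jørgensen and Thurston (Theorem 2.5) reduces this to a question about one manifold at a time.

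**Question 2.** Does a bound on the trace field degree leave only finitely many hyperbolic Dehn fillings of a given cusped manifold $\mathcal M$?

Hodgson settled the case of one cusp (see [12, Theorem 3.11]). For several cusps, Jeon [12] proposed to bound heights, which suffices by Northcott's theorem. To each filling he attached its *Dehn filling point*, which records the holonomies of the meridians and longitudes (Section 2.2).

**Question 3.** Do the Dehn filling points of $\mathcal M$ have bounded height?

The main theorem of [12] (Theorem 1.3 there) answers yes, provided that the deformation variety of $\mathcal M$ is "simple" and that the answer is yes for fewer cusps. The same paper settles Question 2 for two cusps whose shapes $\tau_1,\tau_2$ make $1,\tau_1,\tau_2,\tau_1\tau_2$ linearly independent over $\mathbb Q$. In the sequel [13], Jeon removed all these hypotheses. We reprove the unconditional result in the following form, where $\rho_s:\pi_1\mathcal M\to \mathrm{PSL}_2(\mathbb C)$ is the holonomy of the filling $\mathcal M_s$.

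**Theorem 1.1.** *Let $\mathcal M$ be a $k$-cusped hyperbolic 3-manifold and let $\gamma\in\pi_1\mathcal M$. Then the height of $\operatorname{tr}^2\rho_s(\gamma)$ is bounded as $\mathcal M_s$ runs over the hyperbolic Dehn fillings of $\mathcal M$. Consequently the Dehn filling points, and the traces of the core geodesics, have uniformly bounded height.*

**Corollary 1.2.** *Questions 1 and 2 have affirmative answers.*

These statements contain Theorems 1.1 and 1.3 and Conjecture 2 of [12]. Their arithmetic content is the following local theorem, which is essentially the one proved in [13].

**Theorem 1.3.** *Let $X\subset\mathbb C^N$ be an algebraic set defined over $\overline{\mathbb Q}$ whose coordinate functions include $M_i^{\pm1},L_i^{\pm1}$ $(1\le i\le k)$. Let $c\in X$ be a point at which all $M_i$ and $L_i$ equal $1$, and put $u_i=\log M_i$ and $v_i=\log L_i$ near $c$. Assume that*

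$(*)$ *near $c$, the set $X$ is a complex manifold with local coordinates $u_1,\dots,u_k$, and $dv_i=\tau_i\,du_i$ at $c$ with $\tau_i\notin\mathbb R$.*

*Then $c$ has a neighborhood $U\subset X$, in the classical topology, with the following property. The coordinates have bounded height on the set of algebraic points of $U$ which satisfy*

$$M_1^{p_1}L_1^{q_1}=\dots=M_k^{p_k}L_k^{q_k}=1\tag{1.1}$$

*for some pairs of integers $(p_i,q_i)\neq(0,0)$.*

The argument of [13] is the simplest earlier proof known to us. It goes through Habegger's proof [9] of the Bounded Height Conjecture and quotes its two main estimates. One is a height inequality, based on Siu's bigness criterion, in terms of the degree of a monomial map on a subvariety. The other is a lower bound for that degree, uniform as the map varies. Habegger's later effective proof [10] uses arithmetic Hilbert functions and tropical geometry.

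Our proof needs neither estimate, and no degrees of maps or anomalous subvarieties appear in it. Suppose a sequence of solutions of (1.1) has unbounded height, is generic in a variety $Y$ of dimension $r$, and has convergent slopes. We write down monomials $\mu_n$ $(n\in\mathbb Z^r)$ whose exponents follow the limiting slopes. They have two properties. At the points of the sequence, their size is eventually bounded in terms of the $L_i$ alone, however large $n$ is. On $Y$ they are linearly independent, because they are small perturbations of a Fourier basis. Counting dimensions then shows that, for any coordinate $x$, the power $x^{2r+1}$ satisfies a polynomial equation whose coefficients are linear combinations of the $\mu_n$. For the coordinate of largest height this gives $(2r+1)h(x)\le 2r\,h(x)+O(1)$.

Several ideas are borrowed. Approximating real relations by integral ones, and descending to subvarieties, come from Habegger [9]. The observation that non-real cusp shapes make every limiting system of relations nondegenerate is Jeon's [13, Lemma 2.1]. Auxiliary polynomials are a standard tool for height bounds; see for instance [2, 10]. The power series device in Lemma 5.1 is that of Duffin and Eachus [8] for nonharmonic Fourier series. What we contribute is the family $\mu_n$ and its use in place of Habegger's two estimates.

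The paper is organized as follows. Sections 2 and 3 collect the background. Section 4 derives Theorem 1.1 and Corollary 1.2 from Theorem 1.3. Section 5, which involves no hyperbolic geometry, proves Theorem 1.3. Section 6 contains some comments.

## 2. Background I (Hyperbolic Geometry)

Let $\mathcal M$ have $k$ cusps, and let $m_i,l_i$ be a basis of the fundamental group of the $i$-th cusp.

**2.1. Deformation variety.** Let $\mathcal C$ be the $\mathrm{SL}_2(\mathbb C)$-character variety of $\pi_1\mathcal M$ [7]. It is an affine algebraic set defined over $\mathbb Q$. Its coordinates are the functions $\chi\mapsto\chi(\gamma)$ for $\gamma$ in a finite set, which we may enlarge as we please. The next statement is the local part of Thurston's Dehn filling theory; see [18, §5.8], [16] and [4, Appendix B].

**Theorem 2.1.** *There are a polydisc $\Delta\subset\mathbb C^k$ centered at $0$ of radius less than $\pi$, a holomorphic map $u\mapsto\chi_u$ from $\Delta$ to $\mathcal C$, holomorphic functions $v_i$ on $\Delta$, and signs $\epsilon_i,\delta_i$ with the following properties.*

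*(1) $\chi_0$ is the character of a lift of the holonomy of $\mathcal M$. The set $\{\chi_u:u\in\Delta\}$ is a neighborhood of $\chi_0$ in $\mathcal C$, and $\chi_u$ is even in each $u_j$.*

*(2) $v_i=u_i\,\tau_i(u)$, where $\tau_i$ is holomorphic and even in each $u_j$, and $\tau_i(0)\notin\mathbb R$.*

*(3) $\chi_u(m_i^al_i^b)=2\epsilon_i^a\delta_i^b\cosh\big((au_i+bv_i)/2\big)$ for all $a,b\in\mathbb Z$.*

As in the construction of the $A$-polynomial [6], we adjoin the peripheral eigenvalues. Let $X$ be the set of $(\chi,\alpha_1,\beta_1,\dots,\alpha_k,\beta_k)\in\mathcal C\times(\mathbb C^*)^{2k}$ such that

$$\chi(m_i)=\alpha_i+\alpha_i^{-1},\qquad\chi(l_i)=\beta_i+\beta_i^{-1},\qquad\chi(m_il_i)=\alpha_i\beta_i+(\alpha_i\beta_i)^{-1}\tag{2.1}$$

for all $i$. Put $M_i=\alpha_i^2$ and $L_i=\beta_i^2$. We embed $X$ in some $\mathbb C^N$ using the coordinates of $\mathcal C$ together with $\alpha_i^{\pm1},\beta_i^{\pm1},M_i^{\pm1},L_i^{\pm1}$. For $u\in\Delta$, let $P(u)\in X$ be the point with

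$$\chi=\chi_u,\qquad\alpha_i=\epsilon_ie^{u_i/2},\qquad\beta_i=\delta_ie^{v_i/2}.$$

**Lemma 2.2.** *The set $X$ and the point $c=P(0)$ satisfy $(*)$.*

*Proof.* Given $\chi$, the equations (2.1) determine each pair $(\alpha_i,\beta_i)$ up to simultaneous inversion. Indeed, the first two determine each entry up to inversion. Inverting just one entry preserves the third only if $(\alpha_i-\alpha_i^{-1})(\beta_i-\beta_i^{-1})=0$, in which case one entry is its own inverse.

By Theorem 2.1, replacing $u_i$ by $-u_i$ inverts the $i$-th pair of $P(u)$ and changes nothing else. So $P(\Delta)$ contains every point of $X$ lying over some $\chi_u$, and is therefore a neighborhood of $c$. The holomorphic map $P$ has the holomorphic left inverse $(\log M_1,\dots,\log M_k)$. Finally, $dv_i=\tau_i(0)\,du_i$ at $u=0$. $\square$

**2.2. Dehn filling.** A filling coefficient $s$ either assigns to the $i$-th cusp a slope $p_i/q_i$, with $p_i,q_i$ coprime, or leaves it unfilled. The manifold $\mathcal M_s$ is obtained by attaching solid tori which kill the chosen curves $m_i^{p_i}l_i^{q_i}$.

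We call $\mathcal M_s$ a *hyperbolic Dehn filling* if it is hyperbolic and the cores of the attached tori are isotopic to a union of disjoint simple closed geodesics. This includes the fillings considered in [12, §2.3], which are reached through cone manifolds. We write $\rho_s$ for the composition of $\pi_1\mathcal M\to\pi_1\mathcal M_s$ with the holonomy of $\mathcal M_s$, oriented compatibly with $\mathcal M$. By Mostow–Prasad rigidity it is well defined up to conjugacy. Its traces are algebraic, since the trace field of $\mathcal M_s$ is a number field [15, Theorem 3.1.2].

At a filled cusp, the holonomy of the core is conjugate to $z\mapsto t_iz$ with $|t_i|\ne1$, and we put

$$(M_i,L_i)=(t_i^{-q_i},t_i^{p_i}).\tag{2.2}$$

At an unfilled cusp we put $(M_i,L_i)=(1,1)$. The resulting point of $(\mathbb C^*)^{2k}$, defined up to inverting the $t_i$, is the *Dehn filling point* of $s$. In both cases

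$$\operatorname{tr}^2\rho_s(m_i)=M_i+M_i^{-1}+2,\qquad\operatorname{tr}^2\rho_s(l_i)=L_i+L_i^{-1}+2.\tag{2.3}$$

We need three standard results. The first is the remaining part of Thurston's theorem, with the same references as Theorem 2.1.

**Theorem 2.3.** *Let $s^\nu$ be a sequence of filling coefficients such that each cusp is either always unfilled, or is filled with $|p_i|+|q_i|\to\infty$. Then for large $\nu$ the manifold $\mathcal M_{s^\nu}$ is a hyperbolic Dehn filling, and a lift of $\rho_{s^\nu}$ has character $\chi_{u^\nu}$, where $u^\nu\to0$. The point $u^\nu$ satisfies $p_iu_i+q_iv_i=2\pi\sqrt{-1}$ at the filled cusps and $u_i=0$ at the others.*

The second is due to Kerckhoff, Kojima and Sakai [14, 17]; see also [1, §2].

**Theorem 2.4.** *The complement of finitely many disjoint simple closed geodesics in a hyperbolic 3-manifold admits a complete hyperbolic metric of finite volume.*

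The third is due to Jørgensen and Thurston; see [18, §5.12] and [3, Chapter E].

**Theorem 2.5.** *For each $V$ there are finitely many cusped hyperbolic 3-manifolds whose hyperbolic Dehn fillings (with unfilled cusps allowed) include all hyperbolic 3-manifolds of volume at most $V$.*

## 3. Background II (Number Theory)

**3.1. Height.** For a place $\sigma$ of a number field $F$, let $|\cdot|_\sigma$ extend the usual or a $p$-adic absolute value of $\mathbb Q$, and let $d_\sigma=[F_\sigma:\mathbb Q_\sigma]/[F:\mathbb Q]$. The archimedean $d_\sigma$ sum to $1$, and the product formula says that $\sum_\sigma d_\sigma\log|a|_\sigma=0$ for $a\in F^*$. The logarithmic height

$$h(a)=\sum_\sigma d_\sigma\log\max(1,|a|_\sigma)$$

does not depend on $F$. A set of tuples has bounded height exactly when the entries do. We use the following facts from [5, Chapter 1]:

* $h(a^n)=|n|\,h(a)$ for $a\ne0$ and $n\in\mathbb Z$;
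* $h(a+b)\le h(a)+h(b)+\log2$;
* (Northcott) only finitely many algebraic numbers have height and degree below given bounds.

The next lemma is Cauchy's classical bound for roots.

**Lemma 3.1.** *If $\xi\in F$ is a root of a nonzero polynomial $\sum_ja_jZ^j\in F[Z]$, then*

$$h(\xi)\le\sum_\sigma d_\sigma\log\max_j|a_j|_\sigma+\log2.$$

*Proof.* Let $a_e$ be the leading coefficient. At a finite place, the ultrametric inequality gives $|a_e|_\sigma\max(1,|\xi|_\sigma)\le\max_j|a_j|_\sigma$. At an archimedean place the same holds with a factor $2$ on the right, because $|\xi|_\sigma\le1+\max_{j<e}|a_j/a_e|_\sigma$. Take logarithms, sum with the weights $d_\sigma$, and apply the product formula to $a_e$. $\square$

**3.2. Hilbert function.** The following is the Hilbert–Serre theorem [11, Theorem I.7.5], applied to the projective closure.

**Theorem 3.2.** *Let $Y$ be an irreducible affine variety of dimension $r$ over $\overline{\mathbb Q}$. There is a constant $A$ such that, for every $e\ge1$, the polynomials of degree at most $e$ restrict on $Y$ to a $\overline{\mathbb Q}$-vector space of dimension at most $Ae^r$.*

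## 4. General case (Theorem 1.1)

In this section we assume Theorem 1.3.

*Proof of Theorem 1.1.* Suppose that $h(\operatorname{tr}^2\rho_{s^\nu}(\gamma))\to\infty$ along a sequence of hyperbolic Dehn fillings. After passing to a subsequence, each cusp is of one of three kinds: always unfilled, filled along a fixed slope, or filled with $|p_i|+|q_i|\to\infty$. The third kind occurs, since the sequence is not constant.

Let $\mathcal M'$ be obtained from $\mathcal M$ by filling the cusps of the second kind. It is the complement in $\mathcal M_{s^1}$ of the cores of the third kind, so it is a cusped hyperbolic manifold by Theorem 2.4. Each $\mathcal M_{s^\nu}$ is a hyperbolic Dehn filling of $\mathcal M'$, and $\rho_{s^\nu}$ factors through $\pi_1\mathcal M'$. Replacing $\mathcal M$ by $\mathcal M'$ and $\gamma$ by its image, we may assume that there are no cusps of the second kind.

Include $\chi(\gamma)$ among the coordinates of $X$. For large $\nu$, Theorem 2.3 gives points $P(u^\nu)\in X$ converging to $c$. They are algebraic by (2.1), because the traces of $\rho_{s^\nu}$ are algebraic. They satisfy (1.1), where we take $(p_i,q_i)=(1,0)$ at an unfilled cusp. By Lemma 2.2 and Theorem 1.3, the numbers $\chi_{u^\nu}(\gamma)$ have bounded height. Their squares are the $\operatorname{tr}^2\rho_{s^\nu}(\gamma)$, so we have a contradiction. This proves the first assertion.

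Now apply the first assertion to the elements $m_i$ and $l_i$ of the original manifold. By (2.3) and Lemma 3.1, there is a constant $C$ with $h(M_i),h(L_i)\le C$ at every Dehn filling point. By (2.2),

$$h(t_i)\le\frac{C}{\max(|p_i|,|q_i|)}.$$

Hence the trace $\pm(t_i^{1/2}+t_i^{-1/2})$ of the $i$-th core has height at most $C+\log2$. $\square$

*Proof of Corollary 1.2.* If the trace field of $\mathcal M_s$ has degree at most $D$, then $M_i$ and $L_i$ have degree at most $2D$ by (2.3). By Theorem 1.1 and Northcott's theorem, only finitely many Dehn filling points arise in this way.

The point determines $s$. Indeed, since $|t_i|\neq1$, the vector $(\log|M_i|,\log|L_i|)$ is a nonzero multiple of $(-q_i,p_i)$ at a filled cusp, and it is zero at an unfilled one. This answers Question 2, and Theorem 2.5 then answers Question 1. $\square$

## 5. Proof of Theorem 1.3

**5.1. Perturbed exponentials.** For vectors $a,b$ we write $a\cdot b=\sum_i a_ib_i$.

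**Lemma 5.1.** *Let $g=(g_1,\dots,g_r)$ be holomorphic on a neighborhood of $0\in\mathbb C^r$, with $g(0)=0$. There is an integer $K\ge1$ such that, for any choice of vectors $\theta_n\in[-1,1]^r$, the functions*

$$\exp\big(Kn\cdot z+\theta_n\cdot g(z)\big)\qquad(n\in\mathbb Z^r)$$

*are linearly independent over $\mathbb C$ on that neighborhood.*

*Proof.* Restrict to $z=\sqrt{-1}\,\phi/K$ with $\phi\in[-\pi,\pi]^r$. Take $K$ so large that this cube lies in the neighborhood and $|g_i|\le1/(2r)$ on it for all $i$. The functions $e_n=\exp(Kn\cdot z)=\exp(\sqrt{-1}\,n\cdot\phi)$ are orthonormal for the uniform probability measure on the cube.

Suppose that $\sum_na_ne_n\exp(\theta_n\cdot g)=0$ is a finite relation. Expanding the exponential over multi-indices $\kappa\in\mathbb Z_{\ge0}^r$ gives

$$\sum_na_ne_n=-\sum_{\kappa\ne0}\frac{g^\kappa}{\kappa!}\sum_na_n\theta_n^\kappa\,e_n .$$

Put $\|a\|=(\sum_n|a_n|^2)^{1/2}$. By Parseval's identity, the left side has $L^2$ norm $\|a\|$. Each inner sum on the right has $L^2$ norm at most $\|a\|$, because $|\theta_n^\kappa|\le1$. Therefore

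$$\|a\|\le\|a\|\sum_{\kappa\ne0}\frac{(2r)^{-|\kappa|}}{\kappa!}=(e^{1/2}-1)\,\|a\|.$$

Since $e^{1/2}-1<1$, all $a_n$ vanish. $\square$

**5.2. The height bound.**

*Proof of Theorem 1.3.* Suppose that no neighborhood works. Then there are algebraic points $P_\nu\to c$, satisfying (1.1) with exponents $(p_i^\nu,q_i^\nu)$, such that the largest height of a coordinate of $P_\nu$ tends to infinity.

Interchanging $M_i$ and $L_i$ replaces $\tau_i$ by $1/\tau_i$ and preserves $(*)$. After making such interchanges and passing to a subsequence, we may assume the following.

(a) For each $i$ we have $|q_i^\nu|\le|p_i^\nu|$ for all $\nu$, and $q_i^\nu/p_i^\nu\to\lambda_i\in[-1,1]$.

(b) One fixed coordinate $x$ has the largest height at every $P_\nu$. In particular $h(x(P_\nu))\to\infty$.

Among the Zariski closed subsets of $X$ over $\overline{\mathbb Q}$ which contain $P_\nu$ for infinitely many $\nu$, choose a minimal one $Y$. Discard the $P_\nu$ not in $Y$. By minimality $Y$ is irreducible, and:

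(c) A proper closed subset of $Y$ over $\overline{\mathbb Q}$ contains $P_\nu$ for only finitely many $\nu$.

By (b), the dimension $r$ of $Y$ is positive.

**Step 1. Independent monomials.** Put $w_i=u_i+\lambda_iv_i$. At $c$ we have $dw_i=(1+\lambda_i\tau_i)\,du_i$, and $1+\lambda_i\tau_i\ne0$ because $\lambda_i$ is real and $\tau_i$ is not. So the $dw_i$ span the cotangent space of $X$ at every point near $c$.

By (c), one of the $P_\nu$ is such a point and is also a smooth point of $Y$. Call it $y$. The $dw_i$ span the cotangent space of $Y$ at $y$. After renumbering, we may therefore assume that the functions $z_i=w_i-w_i(y)$ $(1\le i\le r)$ are local coordinates on $Y$ at $y$. Let $K$ be the integer given by Lemma 5.1 for the functions $g_i=v_i-v_i(y)$ $(1\le i\le r)$, written in these coordinates.

For $n\in\mathbb Z^r$, let $b_{n,i}$ be an integer nearest to $K\lambda_in_i$, and put

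$$\theta_{n,i}=b_{n,i}-K\lambda_in_i\in[-\tfrac12,\tfrac12],\qquad\mu_n=\prod_{i=1}^rM_i^{Kn_i}L_i^{b_{n,i}}.$$

Near $y$ we have

$$\mu_n=\exp\sum_{i=1}^r\big(Kn_iw_i+\theta_{n,i}v_i\big)=\mu_n(y)\exp(Kn\cdot z+\theta_n\cdot g).$$

By Lemma 5.1, the $\mu_n$ are linearly independent on $Y$.

**Step 2. An auxiliary equation.** Let $A$ be the constant of Theorem 3.2 for $Y$. Fix an integer $J\ge A(2rK+1)^r$, and put

$$T=(2r+1)J,\qquad I=\{1,\dots,T\}^r,\qquad\xi=x^{2r+1}.$$

Consider the $(J+1)T^r$ functions $\xi^j\mu_n$ with $0\le j\le J$ and $n\in I$. We have $|b_{n,i}|\le Kn_i\le KT$, and the $L_i^{-1}$ are among the coordinates. So each of these functions is a polynomial of degree at most $(2rK+1)T$. On $Y$ they lie in a space of dimension at most $A(2rK+1)^rT^r\le JT^r$. Hence there are $a_{jn}\in\overline{\mathbb Q}$, not all zero, such that

$$\sum_{j=0}^JG_j\,\xi^j=0\ \text{ on }Y,\qquad\text{where }G_j=\sum_{n\in I}a_{jn}\mu_n.\tag{5.1}$$

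By Step 1, some $G_j$ is not identically zero on $Y$. By (c), this $G_j$ is nonzero at $P_\nu$ for all large $\nu$. Note that $I$ and the $a_{jn}$ do not depend on $\nu$.

**Step 3. Heights.** As $\nu\to\infty$, the number $b_{n,i}-Kn_iq_i^\nu/p_i^\nu$ tends to $\theta_{n,i}$. Since $I$ is finite, for all large $\nu$ we have

$$\big|b_{n,i}-Kn_i\,q_i^\nu/p_i^\nu\big|\le1\qquad(n\in I,\ 1\le i\le r).\tag{5.2}$$

Fix a large $\nu$ and evaluate all functions at $P_\nu$. Let $F$ be a number field containing the $a_{jn}$ and the coordinates of $P_\nu$. At every place $\sigma$ of $F$, equation (1.1) gives $|M_i|_\sigma=|L_i|_\sigma^{-q_i^\nu/p_i^\nu}$. By (5.2), for all $n\in I$,

$$|\mu_n|_\sigma=\prod_{i=1}^r|L_i|_\sigma^{\,b_{n,i}-Kn_iq_i^\nu/p_i^\nu}\le\prod_{i=1}^r\max\big(|L_i|_\sigma,|L_i|_\sigma^{-1}\big).$$

It follows that

$$\max_j|G_j|_\sigma\le\varepsilon_\sigma\,\max_{j,n}|a_{jn}|_\sigma\,\prod_{i=1}^r\max\big(|L_i|_\sigma,|L_i|_\sigma^{-1}\big),$$

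where $\varepsilon_\sigma=T^r$ at archimedean places and $\varepsilon_\sigma=1$ at the others. Moreover,

$$\sum_\sigma d_\sigma\log\max\big(|L_i|_\sigma,|L_i|_\sigma^{-1}\big)=h(L_i)+h(L_i^{-1})=2h(L_i).$$

By Step 2, equation (5.1) exhibits $\xi$ as a root of a nonzero polynomial over $F$. Lemma 3.1 now gives

$$(2r+1)\,h(x)=h(\xi)\le2\sum_{i=1}^rh(L_i)+C,\qquad C=\log(2T^r)+\sum_{j,n}h(a_{jn}).$$

By (b), $h(L_i)\le h(x)$ for every $i$. Thus $h(x(P_\nu))\le C$ for all large $\nu$. Since $C$ does not depend on $\nu$, this contradicts (b). $\square$

## 6. Final Comments

(1) The condition $\tau_i\notin\mathbb R$ enters only at the start of Step 1, but it cannot simply be omitted. On the curve $M_1=L_1$, every point satisfies (1.1), and the height is unbounded near $(1,1)$.

(2) Theorems 1.4 and 1.5 of [12] describe the anomalous subvarieties of certain deformation varieties. They serve there to decide when the simplicity hypothesis holds. Our argument does not need them and does not reprove them.

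(3) Because it passes to subsequences, the proof gives no explicit value for the height bound in Theorem 1.1.
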